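\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mloga}{\textsc{Minimum Logarithmic Arrangement}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\capa}{cap}

\title{Minimum Logarithmic Arrangement\\ Has a Constant-Factor Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
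\maketitle

\begin{abstract}
The \mloga{} problem (Chierichetti et al., KDD 2009) asks for a numbering of
the vertices of a graph that minimizes the total number of bits in the
differences across edges. It is a standard model of vertex reordering for
graph compression. Every numbering is an $O(\log n)$-approximation, and to
our knowledge a better ratio was known only for graphs of small treewidth
(Mestre, Pupyrev, ISAAC 2022).

We give a deterministic polynomial-time constant-factor approximation for all
weighted graphs. We also show that there is no approximation scheme, even for
simple unweighted graphs, unless $\mathsf P=\mathsf{NP}$. The same algorithm
gives constant factors for all polylogarithmic edge costs at once, and for
Dasgupta's hierarchical clustering objective with logarithmic cluster cost.

The main tool is a family of polynomially many vertex sets of size $O(k^3)$,
computed by repeated bottleneck cuts. Every partition into pieces of size at
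most $k$ can be refined, at five times its cost, so that each piece lies
inside a set of the family. This reduces the arrangement problem to uniform
metric labeling.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Many tasks on large graphs begin by numbering the vertices so that neighbors
receive nearby numbers. What counts as nearby depends on the application. In
graph compression, a neighbor is stored by its offset, and so an edge of
length $\ell$ costs about $\log \ell$ bits.

Let $G=(V,E)$ be a graph on $n$ vertices with edge weights $w$. An
\emph{arrangement} is a bijection $\pi\colon V\to\{1,\dots,n\}$, and its
logarithmic cost is
\[
  \cost(\pi)=\sum_{uv\in E} w_{uv}\,
  \bigl(1+\lfloor\log|\pi(u)-\pi(v)|\rfloor\bigr)\,.
\]
All logarithms are in base $2$. The \mloga{} problem is to minimize this
quantity.

The problem was introduced by Chierichetti, Kumar, Lattanzi, Mitzenmacher,
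Panconesi and Raghavan \cite{CKLMPR09} in their study of the compressibility
of social networks. It is $\mathsf{NP}$-hard \cite{CKLMPR09,DKKOPS16}. In
practice, it and its relatives are attacked by multiscale heuristics
\cite{ST11} and by recursive bisection \cite{DKKOPS16}. Little was known about
guarantees. An edge costs between $1$ and $1+\log n$ bits, so the ratio
$O(\log n)$ is trivial. Mestre and Pupyrev \cite{MP22} obtained the ratio
$O(\log t)$ for graphs of treewidth $t$. We know of no earlier improvement on
the trivial ratio for general graphs.

\paragraph{Partitioning into small pieces.}
An arrangement with few edges longer than $k$ can be chopped into pieces of
size about $k$ by cutting few edges. Conversely, nested partitions yield an
arrangement. The natural subproblem is therefore to approximate $\sep_k(G)$,
the least weight of edges that must be cut to leave pieces of at most $k$
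vertices.

If the pieces may be a constant factor too large, spreading metrics give the
ratio $O(\log n)$ for this problem \cite{ENRS99}. Later work obtained
$O(\sqrt{\log n\log(n/k)})$ \cite{KNS09} and $O(\log k)$ \cite{Lee19}. When
$k$ is a fixed power of $n$, such as $\sqrt n$, all these ratios are of order
$\log n$. They are thus no better than the trivial ratio for our problem.

However, a logarithmic cost tolerates much larger pieces. Replacing $k$ by
$k^3$ only triples $\log k$. What we need is to trade a polynomial loss in
size for a constant loss in the weight of the cut.

\paragraph{Local diffusion.}
Random walks offer a trade of this kind. If a set of volume $k$ has
conductance $\phi$, they find a set of volume $k^{1+\gamma}$ and conductance
$O(\sqrt{\phi/\gamma})$ \cite{ABS15,KL12,OT12}. Because of the square root,
this is not a constant-factor guarantee. Methods based on maximum flow avoid
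the square root, provided that they are handed a set that overlaps the target
substantially \cite{AL08,OZ14}. Flow-based diffusions from a seed do better
than random walks when the target is well connected inside
\cite{WFHMR17,FWY20}. The pieces of an optimal arrangement come with neither
promise. On the other hand, we are free to subdivide them, and our algorithm
exploits this freedom.

\subsection{Results (Informal Description)}

We determine the approximability of the problem up to the value of the
constant.

\begin{theorem*}[Main Theorem, Informal]
\mloga{} can be approximated within an absolute constant factor in polynomial
time. Unless $\mathsf P=\mathsf{NP}$, this factor cannot be brought
arbitrarily close to $1$.
\end{theorem*}

The algorithm never looks at the cost function. It builds one hierarchy of
clusters that is good at every scale: for each $k$, the edges that do not fit
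inside a cluster of size $O(k^3)$ have weight $O(\sep_k(G))$. As a result, one
arrangement is a constant-factor approximation for every cost that grows by at
most a constant factor when the length is squared. The hierarchy itself is a
constant-factor approximation for the logarithmic version of Dasgupta's
clustering objective \cite{Das16}, for which the ratio $O(\log n)$ was known
\cite{RP17}.

Our main tool is a process that spreads a unit of mass from a seed vertex by
repeatedly saturating the tightest cut. Decompositions of this type go back to
the lexicographically optimal flows and bases of Megiddo \cite{Meg74} and
Fujishige \cite{Fuj80}. Our analysis is modeled on weak inverse mean curvature
flow \cite{HI01,Mos07}, in which the perimeter of the level sets grows
exponentially. No result from that theory is needed. The rounding step is the
metric labeling algorithm of Kleinberg and Tardos \cite{KT02}.

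\section{Preliminaries}

\paragraph{Graphs and partitions.}
Graphs are undirected and have no loops. Edge weights are nonnegative
integers written in binary, and $w(E)$ is their sum. For disjoint
$A,B\subseteq V$, let $w(A,B)$ be the weight of the edges between $A$ and $B$.
For a partition $\mathcal P$ of $V$, let $\cut(\mathcal P)$ be the weight of
the edges between different parts. For an integer $k\ge1$,
\[
  \sep_k=\sep_k(G)=\min\{\cut(\mathcal P)\;:\;
  |S|\le k\text{ for all }S\in\mathcal P\}\,.
\]
For $b\colon V\to\mathbb R$ we write $b(X)=\sum_{v\in X}b(v)$.

\paragraph{Arrangements.}
The \emph{length} of an edge $e=uv$ under $\pi$ is
$\ell_\pi(e)=|\pi(u)-\pi(v)|$. We write $\opt=\min_\pi\cost(\pi)$. Note that
$\opt\ge w(E)$.

\begin{fact}\label{fact:chop}
For every arrangement $\pi$ and every $k\ge1$,
\[
  \sep_k\le\sum_{e\in E} w_e\min\{1,\ell_\pi(e)/k\}\,.
\]
Consequently, $\sum_{i\ge1}\sep_{2^i}\le\opt+w(E)$.
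\end{fact}

\begin{proof}
Choose a random residue $r$ modulo $k$, and cut the line after every position
congruent to $r$. An edge of length $\ell$ is cut with probability
$\min\{1,\ell/k\}$. The second statement follows from
$\sum_{i\ge1}\min\{1,\ell/2^i\}\le\lfloor\log\ell\rfloor+2$.
\end{proof}

\paragraph{Hierarchies.}
A \emph{hierarchy} is a rooted binary tree $T$ with leaf set $V$. For $e=uv$,
let $|T_e|$ be the number of leaves below the lowest common ancestor of $u$
and $v$. Reading the leaves from left to right gives an arrangement $\pi$ with
$\ell_\pi(e)<|T_e|$ for every edge $e$.

\section{Results}

\subsection{Logarithmic Arrangement}

\begin{theorem}\label{thm:approx}
There is a deterministic polynomial-time algorithm that, given a weighted
graph, finds an arrangement $\pi$ with $\cost(\pi)\le248\cdot\opt$.
\end{theorem}

\begin{theorem}\label{thm:hard}
There is a constant $\rho>1$ such that approximating $\opt$ within a factor
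$\rho$ is $\mathsf{NP}$-hard, even on simple unweighted graphs.
\end{theorem}

These theorems are proved in Sections~\ref{sec:alg} and~\ref{sec:hard}.

\begin{remark}
We have not optimized the constants, and the best possible ratio remains open.
The objective above is that of \cite{MP22}. Some authors charge $\log\ell$ for
an edge of length $\ell$, so that edges of length one are free. For that
variant, Theorem~\ref{thm:approx} gives a constant factor only up to an
additive error of $O(1)$ bits per unit of edge weight. We make no claim about
the objectives in \cite{CKLMPR09,DKKOPS16} that charge for gaps between
consecutive neighbors.
\end{remark}

\subsection{One Hierarchy for All Scales}

Theorem~\ref{thm:approx} follows from a statement that involves no cost
function.

\begin{theorem}\label{thm:tree}
There is a deterministic polynomial-time algorithm that finds a hierarchy $T$
such that, for every integer $k\ge1$,
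\[
  \sum_{e\,:\,|T_e|>27k^3}w_e\;\le\;40\cdot\sep_k\,.
\]
\end{theorem}

It has two further consequences, proved in Appendix~\ref{app}.

\begin{corollary}[Slowly growing costs]\label{cor:slow}
Let $f\colon[1,\infty)\to(0,\infty)$ be nondecreasing, with
$f(2x^2)\le\kappa f(x)$ for all $x$. The leaf order of $T$ minimizes
$\sum_e w_e f(\ell_\pi(e))$ up to a factor that depends only on $\kappa$.
\end{corollary}

For example, $f(x)=(1+\log x)^p$ satisfies the hypothesis with $\kappa=2^p$.

\begin{corollary}[Hierarchical clustering]\label{cor:hc}
The hierarchy $T$ minimizes $\sum_e w_e\log(1+|T_e|)$ over all hierarchies up
to a factor $200$.
\end{corollary}

\section{Warm-up: Guessing Where a Piece Lies}

This section is informal and is not used in the proofs.

\subsection{From Containers to Partitions}

Suppose that we had a short list of vertex sets of size $k^{O(1)}$, called
\emph{containers}, and that each piece of some cheap partition lay inside one
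of them. We could then assign every vertex to a container that holds it, so as
to minimize the weight of the edges whose endpoints are assigned differently.
The size constraint has disappeared, because every assignment gives small
pieces. What remains is uniform metric labeling, which has a
$2$-approximation. So the task is to find the containers.

\subsection{Candidate Containers from Random Walks}

A first attempt is to take, for each seed $s$, the vertices that a random walk
from $s$ reaches with probability at least $k^{-O(1)}$. To see the difficulty,
let a piece be a path of $k$ vertices with edges of weight $1$. Suppose that
each of its vertices has edges of total weight $\phi=k^{-1/2}$ into a large
region from which the walk does not return.

The boundary of this piece has weight $\phi k$, so we can afford to cut the
path once every $1/\phi$ vertices. The walk, however, leaves the path after
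about $1/\phi$ steps, when it has moved a distance of only $1/\sqrt\phi$. Its
chance of covering distance $1/\phi$ is $\exp(-\Theta(1/\sqrt\phi))$, which is
far too small.

\subsection{Moving Mass Only Forward}

The walk wastes time by backtracking. Suppose instead that each vertex passes
its mass only to vertices that lie ahead of it, in proportion to the edge
weights. Each step along the path then retains a fraction $1/(1+\phi)$ of the
mass, and a constant fraction survives for $1/\phi$ steps.

A general graph has no obvious forward direction, and mass pushed greedily may
pile up behind a bottleneck. We therefore advance by whole sets, each time
choosing the set from which the mass has the most trouble escaping. With this
rule, the mass sent per unit of edge weight never increases. This monotonicity
is the basis of the analysis.

\section{Additional Preliminaries}

\paragraph{Uniform metric labeling.}

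\begin{problem}[\textsc{List Labeling}]
Given a weighted graph and sets $L_1,\dots,L_m$ that cover $V$, choose for each
vertex $v$ a label $j$ with $v\in L_j$. Minimize the weight of the edges whose
endpoints have different labels.
\end{problem}

\begin{theorem}[Kleinberg and Tardos \cite{KT02}]\label{thm:kt}
\textsc{List Labeling} has a deterministic polynomial-time $2$-approximation.
\end{theorem}

This is their result for the uniform metric, with assignment cost $0$ for
allowed labels and $2w(E)+1$ for the others.

\paragraph{Three-terminal cuts.}
A \emph{three-terminal cut} is a set of edges whose removal separates three
given vertices from each other. Dahlhaus et al.\ \cite{DJPSY94} reduce
\textsc{Max Cut} to finding the lightest such cut. They replace each of the $m$
edges by a fixed gadget, and the optimum becomes $28m$ minus the maximum cut.
Together with the hardness of approximating \textsc{Max Cut} \cite{Has01}, this
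gives the following.

\begin{theorem}[\cite{DJPSY94,Has01}]\label{thm:three}
There are constants $\alpha,c>0$ for which the following is $\mathsf{NP}$-hard.
Given a simple unweighted graph $F$ with three pairwise nonadjacent terminals,
and a number $B\ge c\,|E(F)|$, distinguish between these cases:
\begin{description}
\item[\textsc{Yes}:] some three-terminal cut has at most $B$ edges;
\item[\textsc{No}:] every three-terminal cut has at least $(1+\alpha)B$ edges.
\end{description}
\end{theorem}

The gadget has bounded integer weights. To obtain the unweighted form, replace
each unit of weight by a path of length two. This does not change the optimum.

\paragraph{Expanders.}
Taking powers of the Gabber--Galil graphs \cite{GG81} and applying the expander
mixing lemma (see \cite{HLW06}) gives the next fact.

\begin{fact}\label{fact:exp}
For every $\eta>0$ there is an integer $D\ge2$ with the following property. For
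every perfect square $N$, one can construct in time $N^{O(1)}$ a $D$-regular
multigraph on $[N]$ such that, if $x,y$ are the endpoints of a uniformly random
walk of length one, or of length two, then for all $P,Q\subseteq[N]$,
\[
  \Pr[x\in P,\ y\in Q]\le\frac{|P||Q|}{N^2}+\eta\,\frac{\sqrt{|P||Q|}}{N}\,.
\]
\end{fact}

\section{The Algorithm}\label{sec:alg}

The containers come from the process in Figure~\ref{fig:process}. It maintains
a set $H_i$ of unvisited vertices and a mass $b_i(v)\ge0$ on each of them. Mass
can leave a set through its edges to unvisited vertices, or through a sink of
capacity $\lambda$ at each of its own vertices. For $X\subseteq H_i$, the total
capacity of these exits is
\[
  c_i(X)=w(X,H_i\setminus X)+\lambda|X|\,.
\]

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{The Spreading Process}

\medskip
\textsf{Input}: A weighted graph, a seed $s\in V$, and a number $\lambda>0$.\\
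\textsf{Output}: A chain of sets $U_1\subset U_2\subset\dots\subset V$.

\medskip
Set $H_0=V$, $b_0(s)=1$, and $b_0(v)=0$ for $v\ne s$. For $i=1,2,\dots$, while
$H_{i-1}\neq\emptyset$:
\begin{enumerate}
\item Choose a nonempty $X_i\subseteq H_{i-1}$ that maximizes
  $b_{i-1}(X)/c_{i-1}(X)$. Let $a_i$ be the maximum.
\item Set $H_i=H_{i-1}\setminus X_i$ and $U_i=V\setminus H_i$.
\item For every $v\in H_i$, set $b_i(v)=b_{i-1}(v)+a_i\,w(X_i,\{v\})$.
\end{enumerate}
\end{minipage}}
\caption{Spreading a unit of mass through successive bottlenecks}
\label{fig:process}
\end{figure}

For rational $\lambda$, the process runs in polynomial time. There are at most
$n$ rounds. For any $a\ge0$, maximizing $b_{i-1}(X)-a\,c_{i-1}(X)$ is a minimum
cut problem, so Step 1 can be done exactly by binary search on $a$. Each round
multiplies the common denominator of the masses by at most the numerator of
$c_{i-1}(X_i)$. Hence all numbers have polynomially many bits.

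\begin{lemma}\label{lem:basic}
The process satisfies:
\begin{enumerate}
\item $s\in U_1$ and $0<a_1\le1/\lambda$;
\item $a_1\ge a_2\ge\cdots$;
\item $\lambda a_i|U_i|\le1$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially only sets containing $s$ have positive mass. Their mass is $1$ and
their capacity is at least $\lambda$. This gives the first item.

For the second item, let $Y\subseteq H_i$ be nonempty. Then
\[
  c_{i-1}(X_i\cup Y)=c_{i-1}(X_i)-w(X_i,Y)+c_i(Y)\,.
\]
By the choice of $X_i$, we have
$b_{i-1}(X_i\cup Y)\le a_i\,c_{i-1}(X_i\cup Y)$ and
$b_{i-1}(X_i)=a_i\,c_{i-1}(X_i)$. Subtracting gives
\[
  b_i(Y)=b_{i-1}(Y)+a_i\,w(X_i,Y)\le a_i\,c_i(Y)\,.
\]
Hence $a_{i+1}\le a_i$.

In round $j$, the mass $b_{j-1}(X_j)=a_j\bigl(w(X_j,H_j)+\lambda|X_j|\bigr)$ is
removed and the mass $a_j\,w(X_j,H_j)$ is added. So the total drops by
$\lambda a_j|X_j|$. It starts at $1$ and stays nonnegative. By the second item,
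$\lambda a_i|U_i|\le\sum_{j\le i}\lambda a_j|X_j|\le1$.
\end{proof}

\subsection{Following the Mass Inside a Piece}

Let $S$ be any set containing the seed; the process does not know it. Define
\[
  \capa_\lambda(S)=w(S,V\setminus S)+\lambda|S|\,.
\]
We show that some small set $U_j$ cuts off a part of $S$ cheaply. The price is
measured against that part's own contribution to $\capa_\lambda(S)$.

\begin{lemma}\label{lem:key}
Let $\eps>0$ and $s\in S\subseteq V$. There is an index $j$ such that
\[
  |U_j|\le\bigl(\capa_\lambda(S)/\lambda\bigr)^{1+1/\eps},
\]
and such that the set $A=S\cap U_j$, which contains $s$, satisfies
\[
  w(A,S\setminus A)\le\eps\,\bigl(w(A,V\setminus S)+\lambda|A|\bigr)\,.
\]
\end{lemma}

\begin{proof}
Put $A_i=S\setminus H_i$, and define
\[
  y_i=w(A_i,S\cap H_i),\qquad
  z_i=w(A_i,V\setminus S)+\lambda|A_i|,\qquad
  M_i=b_i(S\cap H_i)\,.
\]
Thus $M_i$ is the mass still in $S$, and $z_i$ is the part of
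$\capa_\lambda(S)$ that belongs to visited vertices. We have $M_0=1$ and
$z_0=0$.

\begin{claim}
For every round $i$,
\begin{align}
  M_i&\ge a_i\,y_i\,,\label{eq:front}\\
  M_i+a_iz_i&\ge M_{i-1}+a_iz_{i-1}\,,\label{eq:leak}\\
  M_{i-1}+a_iz_{i-1}&\le a_i\capa_\lambda(S)\,.\label{eq:room}
\end{align}
\end{claim}

\begin{proof}
Consider an edge $uv$ with $u\in A_i$ and $v\in S\cap H_i$. If $u$ was visited
in round $t\le i$, then this edge added $a_t\,w_{uv}\ge a_i\,w_{uv}$ to the mass
of $v$. Summing over these edges proves \eqref{eq:front}.

Next let $Y=S\cap X_i$. Every vertex of $H_{i-1}\setminus Y$ lies either in
$S\cap H_i$ or outside $S$. Since $a_i$ is the maximum ratio,
\[
  b_{i-1}(Y)\le a_i\,c_{i-1}(Y)
  \le a_i\bigl(w(Y,S\cap H_i)+z_i-z_{i-1}\bigr)\,.
\]
As $Y\subseteq X_i$, it follows that
\[
  M_i=M_{i-1}-b_{i-1}(Y)+a_i\,w(X_i,S\cap H_i)
  \ge M_{i-1}-a_i(z_i-z_{i-1})\,.
\]
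This is \eqref{eq:leak}. Finally, maximality also gives
\[
  M_{i-1}\le a_i\,c_{i-1}(S\cap H_{i-1})
  \le a_i\bigl(\capa_\lambda(S)-z_{i-1}\bigr)\,,
\]
which is \eqref{eq:room}.
\end{proof}

Let $j\ge1$ be the first index with $y_j\le\eps z_j$. It exists because $y_i=0$
in the last round. It remains to bound $|U_j|$. Consider the potential
\[
  \Psi_i=M_{i-1}+a_iz_{i-1},\qquad \Psi_1=1\,.
\]
We show that, before round $j$, it decays more slowly than $a_i$.

Let $1\le i<j$. Then $y_i>\eps z_i$. If $a_i>0$, then \eqref{eq:front} gives
$M_i>0$, and so $a_{i+1}>0$. Hence $a_1,\dots,a_j$ are all positive. Put
\[
  r=\frac{a_{i+1}}{a_i}\in(0,1],\qquad
  \beta=\frac{a_iz_i}{M_i+a_iz_i}\,.
\]
By \eqref{eq:front}, $M_i\ge\eps a_iz_i$, and thus $\beta\le1/(1+\eps)$. Using
\eqref{eq:leak} and the weighted AM--GM inequality,
\[
  \Psi_{i+1}=(M_i+a_iz_i)(1-\beta+\beta r)
  \ge\Psi_i\,r^{\beta}\ge\Psi_i\,r^{1/(1+\eps)}\,.
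\]
Multiply these inequalities over $i<j$. With \eqref{eq:room} and
$a_1\le1/\lambda$, we obtain
\[
  a_j\capa_\lambda(S)\ge\Psi_j\ge(a_j/a_1)^{1/(1+\eps)}
  \ge(\lambda a_j)^{1/(1+\eps)}\,.
\]
This rearranges to $1/(\lambda a_j)\le(\capa_\lambda(S)/\lambda)^{1+1/\eps}$.
The third item of Lemma~\ref{lem:basic} completes the proof.
\end{proof}

\subsection{Containers}

Fix an integer $k\le n$ and a constant $\eps\in(0,1)$, and let
$K=(3k)^{1+1/\eps}$. Run the spreading process for every seed $s$ and every
$\lambda=2^t$, $t\in\mathbb Z$, with $1/(2n)\le\lambda\le w(E)$. A
\emph{container} is any of the resulting sets $U_i$ that has size at most $K$,
or a connected component of $G$ that has size at most $K$. There are
polynomially many containers, and they can be listed in polynomial time.

\begin{lemma}\label{lem:refine}
Let $\mathcal P$ be a partition whose parts have size at most $k$. Then
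$\mathcal P$ has a refinement $\mathcal P'$ such that each part of
$\mathcal P'$ lies in a container and
\[
  \cut(\mathcal P')\le\frac{1+3\eps}{1-\eps}\,\cut(\mathcal P)\,.
\]
\end{lemma}

\begin{proof}
We may assume that edges of weight zero have been deleted. Let $S\in\mathcal P$
and $\partial=w(S,V\setminus S)$. If $\partial=0$, split $S$ into connected
components of $G$. This cuts no edge.

Otherwise, choose $\lambda=2^t$ with $\partial/(2k)<\lambda\le\partial/k$. This
value is among those tried, and it satisfies
\[
  \capa_\lambda(S)\le2\partial
  \qquad\text{and}\qquad
  \capa_\lambda(S)\le3k\lambda\,.
\]
Set $S_0=S$. While $S_i$ is nonempty, apply Lemma~\ref{lem:key} to $S_i$, with
any seed in $S_i$. Call the resulting nonempty set $B_i$, and put
$S_{i+1}=S_i\setminus B_i$. Write
\[
  y_i=w(B_i,S_{i+1}),\qquad z_i=w(B_i,V\setminus S_i)+\lambda|B_i|\,,
\]
so that $y_i\le\eps z_i$. Then
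\[
  \capa_\lambda(S_{i+1})=\capa_\lambda(S_i)-z_i+y_i
  \le\capa_\lambda(S_i)-(1-\eps)z_i\,.
\]
This has two consequences. First, $\capa_\lambda(S_i)\le3k\lambda$ for every
$i$. So Lemma~\ref{lem:key} places each $B_i$ inside a set of size at most $K$
produced by the process, that is, inside a container. Second, the inequalities
telescope, and the weight of the newly cut edges is
\[
  \sum_i y_i\le\eps\sum_i z_i\le\frac{\eps}{1-\eps}\,\capa_\lambda(S)
  \le\frac{2\eps}{1-\eps}\,\partial\,.
\]
The values of $\partial$ over all parts add up to $2\cut(\mathcal P)$. Hence the
refinement increases the cut by at most
$\frac{4\eps}{1-\eps}\cut(\mathcal P)$.
\end{proof}

\begin{lemma}\label{lem:partition}
For every $k\le n$, one can find in deterministic polynomial time a partition
$\mathcal P_k$ with parts of size at most $27k^3$ and with
$\cut(\mathcal P_k)\le10\sep_k$.
\end{lemma}

\begin{proof}
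Take $\eps=1/2$, so that $K=27k^3$, and consider \textsc{List Labeling} with the
containers as lists. Apply Lemma~\ref{lem:refine} to a partition that attains
$\sep_k$, and label each refined part by a container that holds it. This shows
that the instance is feasible and has value at most $5\sep_k$.
Theorem~\ref{thm:kt} finds a labeling of value at most $10\sep_k$. Let
$\mathcal P_k$ consist of its label classes. Each of them is a subset of a
container.
\end{proof}

\subsection{Putting Things Together}

The partitions $\mathcal P_k$ need not be nested. We make them nested by
intersecting a subsequence whose costs decrease geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Compute $\mathcal P_1,\dots,\mathcal P_n$, and let
$\gamma_k=\cut(\mathcal P_k)$. Replace each partition by the cheapest one whose
index is not larger. The guarantees of Lemma~\ref{lem:partition} still hold, and
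now $\gamma_1\ge\dots\ge\gamma_n=0$.

Let $k_1=1$. As long as $\gamma_{k_j}>0$, let $k_{j+1}$ be the least $k$ with
$\gamma_k\le\gamma_{k_j}/2$. Let $\mathcal Q_j$ be the common refinement of
$\mathcal P_{k_j},\mathcal P_{k_{j+1}},\dots$. Then $\mathcal Q_j$ refines
$\mathcal Q_{j+1}$, its parts have size at most $27k_j^3$, and
\[
  \cut(\mathcal Q_j)\le\gamma_{k_j}+\gamma_{k_{j+1}}+\dots\le2\gamma_{k_j}\,.
\]
The parts of all the $\mathcal Q_j$ form a laminar family. Let $T$ be any
hierarchy in which each of them is the leaf set of a subtree.

The theorem is trivial for $k>n$. For $k\le n$, take the largest $j$ with
$k_j\le k$. By construction, $\gamma_{k_j}\le2\gamma_k$. An edge with
$|T_e|>27k^3$ must be cut by $\mathcal Q_j$. So such edges have total weight at
most $2\gamma_{k_j}\le4\gamma_k\le40\sep_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\pi$ be the leaf order of $T$, and let $W_j$ be the weight of the edges with
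$\ell_\pi(e)\ge2^j$. Then $\cost(\pi)=\sum_{j\ge0}W_j$.

For $j\le7$ we use $W_j\le w(E)$. For $j\ge8$, let
$i=\lfloor(j-5)/3\rfloor\ge1$. Then $27(2^i)^3\le2^j$, and
Theorem~\ref{thm:tree} gives $W_j\le40\sep_{2^i}$. Each $i$ arises from three
values of $j$. By Fact~\ref{fact:chop},
\[
  \cost(\pi)\le8w(E)+120\sum_{i\ge1}\sep_{2^i}
  \le128\,w(E)+120\opt\le248\opt\,.\qedhere
\]
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. The reduction glues many copies of a
three-terminal cut instance along an expander. In any arrangement, the three
terminals of most copies are then far apart.

Let $(F,B)$ be an instance from Theorem~\ref{thm:three}, with $n_0$ vertices and
$m_0\le B/c$ edges. We may assume that $n_0$ is large. Let $\eta>0$ and
$C\in\mathbb N$ be constants, fixed at the end. Set $N=n_0^{2C}$, and take the
$D$-regular multigraph on $[N]$ from Fact~\ref{fact:exp}.

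The graph $G$ has a set of \emph{hubs} $[N]\times\{1,2,3\}$. For each of the
$R=ND^2$ walks $(x_1,x_2,x_3)$ of length two, it has a copy of $F$ whose
terminals are identified with the hubs $(x_1,1)$, $(x_2,2)$ and $(x_3,3)$. The
copies are otherwise disjoint. The graph $G$ is simple because the terminals of
$F$ are nonadjacent. It has at most $Rn_0$ vertices and exactly $Rm_0$ edges.

\subsection{Completeness}

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case,
$\opt(G)\le\bigl(1+\frac1C+\frac1{cC}\bigr)\,RB\log N$.
\end{lemma}

\begin{proof}
Split the vertices of $F$ into three sides, one for each terminal, with at most
$B$ edges between different sides. Group each hub with its side in each of the
$D^2$ copies that contain it. Arrange the groups one after another.

For large $n_0$, an edge inside a group costs at most
$1+\log(D^2n_0)\le\frac1C\log N$. There are at most $Rm_0\le RB/c$ such edges. At
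most $RB$ edges join different groups, and each of them costs at most
$1+\log(ND^2n_0)\le(1+\frac1C)\log N$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:no}
In the \textsc{No} case,
$\opt(G)\ge\bigl((1-6\eta)(1+\alpha)-o(1)\bigr)\,RB\log N$ as $n_0\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a partition whose parts have size at most $\eta N$. For
$S\in\mathcal P$, let $\mu_i(S)=|S\cap([N]\times\{i\})|/N$. Then
$\mu_i(S)\le\eta$ and $\sum_S\mu_i(S)=1$.

Fix $i\ne j$. By Fact~\ref{fact:exp} and the Cauchy--Schwarz inequality, the
fraction of copies whose $i$th and $j$th terminals lie in the same part is at
most
\[
  \sum_{S\in\mathcal P}
  \Bigl(\mu_i(S)\mu_j(S)+\eta\sqrt{\mu_i(S)\mu_j(S)}\Bigr)\le2\eta\,.
\]
So in at least a $1-6\eta$ fraction of the copies, the terminals lie in three
different parts. In each such copy, the edges cut by $\mathcal P$ form a
three-terminal cut. Therefore
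\[
  \sep_k(G)\ge(1-6\eta)(1+\alpha)RB
  \qquad\text{for all }k\le\eta N\,.
\]
Fact~\ref{fact:chop} now gives
\[
  \opt(G)\ge\lfloor\log(\eta N)\rfloor\,(1-6\eta)(1+\alpha)RB-RB/c\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $\eta$ so that $(1-6\eta)(1+\alpha)>1+\alpha/2$, and choose $C$ so that
$\frac1C+\frac1{cC}<\alpha/4$. The reduction runs in polynomial time.
Lemmas~\ref{lem:yes} and~\ref{lem:no} prove the theorem with
$\rho=(1+\alpha/2)/(1+\alpha/4)$.
\end{proof}

\appendix
\section{Further Proofs}\label{app}

Let $f$ be positive and nondecreasing. Put $g(k)=f(27(k+1)^3)$ for $k\ge0$, and
$\Delta_k=g(k)-g(k-1)\ge0$ for $k\ge1$. For every $x\ge1$,
\[
  f(x)\le g(0)+\sum_{k\ge1\,:\,27k^3<x}\Delta_k\,.
\]
Hence the hierarchy $T$ of Theorem~\ref{thm:tree} satisfies
\begin{equation}\label{eq:general}
  \sum_e w_e f(|T_e|)\le g(0)\,w(E)+40\sum_{k\ge1}\Delta_k\sep_k\,.
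\end{equation}

\subsection{Slowly Growing Costs}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
The cost of the leaf order is at most the left side of \eqref{eq:general}. Bound
$\sep_k$ by applying Fact~\ref{fact:chop} to an arrangement that is optimal for
$f$. An edge of length $\ell$ in that arrangement then contributes, per unit of
weight, at most
\[
  g(0)+40\sum_{k\ge1}\Delta_k\min\{1,\ell/k\}
  \le40\,g(\ell)+40\sum_{j\ge0}2^{-j}g(2^{j+1}\ell)
  \le80\sum_{j\ge0}2^{-j}f(2^{3j+11}\ell^3)\,.
\]
The first inequality splits the range $k>\ell$ into the intervals
$(2^j\ell,\,2^{j+1}\ell]$.

Applying the map $x\mapsto2x^2$ to $\ell$ a total of $r$ times gives
$2^{2^r-1}\ell^{2^r}$. This is at least $2^{3j+11}\ell^3$ for
$r=\lceil\log(3j+12)\rceil$. So the contribution is at most
\[
  80\,f(\ell)\sum_{j\ge0}2^{-j}\kappa^{\lceil\log(3j+12)\rceil}\,.
\]
The series converges, and its sum depends only on $\kappa$.
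\end{proof}

\subsection{Hierarchical Clustering}

\begin{proof}[Proof of Corollary~\ref{cor:hc}]
Let $f(x)=\log(1+x)$, and let $T^*$ be an optimal hierarchy. Its maximal subtrees
with at most $k$ leaves partition $V$, and they cut exactly the edges with
$|T^*_e|>k$. So $\sep_k$ is at most the weight of these edges. By
\eqref{eq:general},
\[
  \sum_e w_e f(|T_e|)\le40\sum_e w_e\,g(|T^*_e|-1)
  =40\sum_e w_e\log\bigl(1+27|T^*_e|^3\bigr)\,.
\]
It remains to note that $|T^*_e|\ge2$, and that $1+27\ell^3\le(1+\ell)^5$ for all
integers $\ell\ge2$.
\end{proof}

\end{document}
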